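\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\A{{\mathcal A}}
\newcommand\K{{\mathcal K}}
\newcommand\M{{\mathcal M}}
\newcommand\Z{{\mathcal Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Tamed and almost K\"ahler structures on Lie algebras]
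{Tamed and almost K\"ahler structures on Lie algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a Lie algebra carrying a symplectic form. We show that every tamed almost complex structure on $\g$ is almost K\"ahler if and only if the composition of any boundary $2$-vector with any closed $2$-form has real spectrum. We then classify the Lie algebras with this property, without assuming unimodularity or solvability. There are twelve in dimension $6$ and ten in each higher even dimension. This extends the four dimensional theorems of Li--Tomassini and Cubas--Draghici. As an application we solve the same problem for invariant almost complex structures on compact quotients of Lie groups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns the Lie algebra version of Donaldson's tame/compatible question \cite[Question 2]{D}.

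Let $\g$ be a real Lie algebra of dimension $2n$. Let $\Z\subset\Lambda^2\g^*$ be the space of closed $2$-forms, and let $B\subset\Lambda^2\g$ be its annihilator, the space of boundary $2$-vectors. We call $\g$ \emph{symplectic} if $\Z$ contains a non-degenerate form. A $2$-form $\omega$ \emph{tames} an almost complex structure $J$ if $\omega(v,Jv)>0$ for $v\ne0$. It is \emph{compatible} with $J$ if it is also $J$-invariant. We say that $J$ is \emph{tamed}, respectively \emph{almost K\"ahler}, if such a form can be found in $\Z$.

\begin{definition}
The Lie algebra $\g$ has the \emph{tame-compatible property} if every tamed almost complex structure on $\g$, of either orientation, is almost K\"ahler.
\end{definition}

The property is vacuous unless $\g$ is symplectic. Li and Tomassini \cite[Theorem 0.2]{LT} proved it when $\dim\g=4$ and $B\wedge B=0$, and hence for unimodular $\g$ of dimension $4$. Cubas and Draghici \cite{CD} completed the four dimensional case. For an orientation induced by a symplectic form, the exact condition is that $B$ be negative semi-definite for the wedge product, and it fails only on $\mathfrak r_2\mathfrak r_2$ and $\mathfrak d_{4,2}$. In higher dimensions counterexamples go back to Migliorini and Tomassini \cite{MT}. Cubas and Draghici asked whether their criterion has an extension to dimensions $\ge6$, whether any non-abelian Lie algebra of such a dimension has the property, and whether the examples can be classified.

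Two neighbouring problems have recently been settled. Donaldson's question for closed $4$-manifolds is answered affirmatively in \cite{OAI}. Cao and Chen \cite{CC} show that a tamed \emph{integrable} $J$ on a unimodular Lie algebra is K\"ahler. Neither result covers non-integrable $J$ in dimension $\ge 6$, and neither is used here.

Regard $b\in\Lambda^2\g$ as a map $\g^*\to\g$ and $\tau\in\Lambda^2\g^*$ as a map $\g\to\g^*$. Our first result is a criterion valid in every dimension (see Theorem \ref{linear}).

\begin{theorem}\label{A}
A symplectic Lie algebra $\g$ has the tame-compatible property if and only if all eigenvalues of $b\tau\in\End(\g)$ are real, for every $b\in B$ and $\tau\in\Z$.
\end{theorem}

In dimension $4$ the criterion reads $(\tau\wedge\tau)(b\wedge b)\le0$. This recovers the theorem of \cite{LT}, and the criterion of \cite{CD} applied to both orientations.

Our second result is the classification. We describe a Lie algebra by listing the differentials of a basis of its dual. For example, $(0,0,12)$ means $de^1=de^2=0$ and $de^3=e^{12}=e^1\wedge e^2$.

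\begin{theorem}\label{B}
A Lie algebra $\g$ of even dimension $\geq6$ is symplectic and has the tame-compatible property if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] an abelian Lie algebra, or $\g_0\times\R^k$ with $k\ge0$ and $\g_0$ one of
\begin{gather*}
(0,0,12),\qquad (0,0,12,13),\qquad (0,0,0,12,14+23),\\
(0,0,0,0,12,14+23),\qquad (0,0,0,0,13-24,14+23);
\end{gather*}
\item[(ii)] $\g_0\times\R^k$ with $\g_0$ one of
$$(0,12),\qquad(0,0,12,14),\qquad(0,0,13,14+23),\qquad(0,0,13-24,14+23);$$
\item[(iii)] one of the six dimensional algebras
\begin{align*}
\mathfrak s_1&=(0,-12,13,14,15,\,2\cdot16+34),\\
\mathfrak s_2&=(0,-12,13,14,3\cdot15,\,2\cdot16+25+34).
\end{align*}
\end{enumerate}
\end{theorem}

The algebras in (i) are nilpotent, and the last of them is the Lie algebra of the Iwasawa manifold. Those in (ii) and (iii) are not unimodular. So the unimodular case looks very different from dimension $4$.

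\begin{cor}
A unimodular symplectic Lie algebra of dimension $\ge6$ with the tame-compatible property is nilpotent, and $\dim[\g,\g]\le2$.
\end{cor}

\begin{rem}\rm
In \cite{CD} the property is defined for one orientation at a time. This makes no difference when $n$ is odd (replace $J$ by $-J$), or when $\g$ has a direct factor $\R$ (reflect it). For the remaining algebras, of dimensions $8,12,\dots$, we do not decide whether the property can hold for one symplectic orientation and fail for the other, as it does on $\mathfrak d_{4,2}$.
\end{rem}

Section \ref{prelim} collects the linear algebra. Its main ingredients are the separation argument of \cite{S,HL}, in the form used in \cite{LT}, and a cotaming criterion from \cite{MNW}. Theorem \ref{A} is proved in Section \ref{versus} by a variational argument. In Section \ref{spectrum} we show that real spectrum forces many simple $2$-forms to be closed. From this we deduce Theorem \ref{B} in Section \ref{classification}, without using any classification of Lie algebras. Section \ref{quotients} treats compact quotients.

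\section{Almost complex geometry and $2$-vectors}\label{prelim}
Throughout, $V$ is a finite dimensional real vector space, and $\Ann$ denotes the annihilator of a subspace. An operator has \emph{real spectrum} if all its complex eigenvalues are real.

\subsection{$2$-vectors and $2$-forms as operators}
Our conventions are $\tau x=\tau(x,\cdot)$ and $(u\wedge v)\xi=\xi(v)u-\xi(u)v$. Then $\tr(b\tau)=2\tau(b)$. The image $W$ of $b$ is its \emph{support}. We have $b\in\Lambda^2W$, and $b^{-1}$ is a symplectic form on $W$. The non-zero eigenvalues of $b\tau$ are those of its restriction to $W$, which depends only on $\tau|_W$.

If $b=u_1\wedge v_1+u_2\wedge v_2$, the non-zero eigenvalues of $b\tau$ are the non-zero roots of $t^2-\tau(b)t+\Pf_\tau(b)$, where
$$\Pf_\tau(b)=\tau(u_1,v_1)\tau(u_2,v_2)-\tau(u_1,u_2)\tau(v_1,v_2)+\tau(u_1,v_2)\tau(v_1,u_2).$$
Hence, for such $b$ and for $\tau(b)=0$,
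\begin{equation}\label{pf}
b\tau\text{ has real spectrum}\iff \Pf_\tau(b)\le0 .
\end{equation}

Let $E\subset H\subset V$ be subspaces with $\dim E=\dim V/H$. A $2$-vector $b\in E\wedge V+\Lambda^2H$ has two \emph{blocks}: its restriction $b_E:\Ann H\to E$, and its class $b_H\in\Lambda^2(H/E)$ modulo $E\wedge V$. A $2$-form with $\tau(E,H)=0$ has blocks $\tau_E:E\to\Ann H$ and $\tau_H\in\Lambda^2(H/E)^*$.

\begin{lemma}\label{blocks}
In this situation $b$ is non-degenerate if and only if $b_E$ and $b_H$ are. The spectrum of $b\tau$ is the union of the spectra of $b_E\tau_E$ and $b_H\tau_H$, and $\tau(b)=\tr(b_E\tau_E)+\tau_H(b_H)$.
\end{lemma}
\begin{proof}
The maps $b$ and $\tau$ respect the filtrations $E\subset H\subset V$ and $\Ann H\subset\Ann E\subset V^*$. On the successive quotients they induce $b_E,b_H,-b_E^T$ and $\tau_E,\tau_H,-\tau_E^T$.
\end{proof}

\subsection{Positive vectors}
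Let $\Z\subset\Lambda^2V^*$ be any subspace containing a non-degenerate form, and let $B=\Ann\Z$. The words tamed, almost K\"ahler and tame-compatible property make sense for $\Z$. We use the following result of Massot, Niederkr\"uger and Wendl \cite[Appendix A]{MNW}: \emph{if the segment between two symplectic forms on a vector space consists of symplectic forms, then some complex structure is tamed by both}.

\begin{lemma}\label{obstruction}
\begin{enumerate}
\item[(i)] If $J$ is not almost K\"ahler, there is $b\in B\setminus\{0\}$ with $\xi(Jb\xi)\ge0$ for all $\xi\in V^*$.
\item[(ii)] Let $b\in B\setminus\{0\}$ have support $W$, and let $\tau\in\Z$. If $b\tau|_W$ has no eigenvalue in $(-\infty,0]$, then $\Z$ does not have the tame-compatible property.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $\varphi_\xi=(\xi\circ J)\wedge\xi$ is $J$-invariant and semi-positive, and $\varphi_\xi(b)=\xi(Jb\xi)$.

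(i) Inside the space of $J$-invariant forms, $\Z$ misses the open cone of positive forms. So there is a non-zero functional on that space which vanishes on its intersection with $\Z$ and is non-negative on every $\varphi_\xi$. Extend it to a functional $b$ on $\Lambda^2V^*$ vanishing on $\Z$.

(ii) The hypothesis is open in $\tau$, so we may take $\tau$ non-degenerate on $V$. The segment between $b^{-1}$ and $\tau|_W$ consists of symplectic forms. Hence both tame some complex structure on $W$. Add to it a compatible structure on the $\tau$-orthogonal complement of $W$. The resulting $J$ is tamed by $\tau$.

For $x=b\xi$ we have $\varphi_\xi(b)=b^{-1}(x,Jx)$, which is positive unless $\xi\in\Ann W$. A $J$-compatible form is a sum of forms $\varphi_\xi$, with $\xi$ running over a complex basis of $V^*$. It is therefore positive on $b$, and cannot lie in $\Z$.
\end{proof}

\subsection{Quotients of Lie algebras}
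On a Lie algebra we have $d\xi(x,y)=-\xi([x,y])$, and $B$ is spanned by the vectors
\begin{equation}\label{boundary}
[x,y]\wedge w+[y,w]\wedge x+[w,x]\wedge y .
\end{equation}
We say that $\g$ \emph{has real spectrum} if $b\tau$ has real spectrum for all $b\in B$ and $\tau\in\Z$. Quotients of $\g$ correspond to subspaces $Q\subset\g^*$ with $dQ\subset\Lambda^2Q$.

\begin{lemma}\label{forbidden}
A Lie algebra with real spectrum has no quotient isomorphic to $\mathfrak n=(0,0,0,12,13)$, nor to $\mathfrak r=\R\ltimes\C^2$, where the generator of $\R$ acts as multiplication by $i$.
\end{lemma}
\begin{proof}
A surjective homomorphism $\pi$ maps boundaries onto boundaries, and it intertwines $b\,\pi^*\tau$ with $(\pi b)\tau$. So real spectrum passes to quotients.

On $\mathfrak n$ take $b=e_4\wedge e_3+e_2\wedge e_5$ and $\tau=e^{24}+e^{35}$. On $\mathfrak r$ take $b=f_1\wedge f_2+(if_2)\wedge(if_1)$, where $f_1,f_2$ is the standard basis of $\C^2$, and let $\tau$ be the standard K\"ahler form of $\C^2$. In both cases $b\in B$, $\tau\in\Z$ and $\Pf_\tau(b)=1$. Now apply \eqref{pf}.
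\end{proof}

\section{Tamed versus almost K\"ahler in arbitrary dimension}\label{versus}
Theorem \ref{A} is a special case of the following statement.

\begin{theorem}\label{linear}
Let $\Z\subset\Lambda^2V^*$ be a subspace containing a non-degenerate form, and let $B=\Ann\Z$. The following are equivalent.
\begin{enumerate}
\item[1)] $\Z$ has the tame-compatible property.
\item[2)] $b\tau$ has real spectrum for all $b\in B$ and $\tau\in\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
$2)\Rightarrow1)$. Suppose that $\omega\in\Z$ tames $J$ and that $J$ is not almost K\"ahler. Take $b$ as in Lemma \ref{obstruction}(i) and put $A=b\omega\neq0$. If $Ax=\lambda x$ with $x\ne0$, the choice $\xi=\omega x$ gives $\lambda\,\omega(x,Jx)\ge0$. So all eigenvalues of $A$ are non-negative. Since $\tr A=0$, the operator $A$ is nilpotent.

Choose $x$ with $y=Ax\ne0$ and $Ay=0$. For $\xi=\omega(x+sy)$ we get
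$$\xi(Jb\xi)=\omega(x,Jy)+s\,\omega(y,Jy).$$
This is negative for $s\ll0$, a contradiction.

\smallskip
$1)\Rightarrow2)$. Suppose that 2) fails. Choose $b_0\in B$ of least rank such that $b_0\omega$ has a non-real eigenvalue for some $\omega\in\Z$. Let $W$ be its support. Replace $V,B,\Z$ by $W$, $B\cap\Lambda^2W$ and $\Z|_W$; the last two are still annihilators of each other. By minimality,
\begin{equation}\label{minimal}
\text{if $b\in B$ and $b\omega$ has a non-real eigenvalue, then $b$ is non-degenerate.}
\end{equation}
We shall find $b\in B$ and $\tau\in\Z$ such that $b\tau$ has no eigenvalue in $(-\infty,0]$. By Lemma \ref{obstruction}(ii), applied in the original space, this contradicts 1).

\smallskip\noindent\emph{Step 1: blocks.}
Let $u$ be a complex eigenvector of $b_0\omega$, with eigenvalue $\lambda_0$ in the upper half plane. Since $b_0\omega$ is self-adjoint for $b_0^{-1}$, we have $b_0^{-1}(u,\bar u)=0$. Let $E=\Span\{\re u,\im u\}$, and let $H\supset E$ be its $b_0^{-1}$-orthogonal. Then $\omega(E,H)=0$, the block $\omega_E$ is invertible, and $b_0$ belongs to
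$$B'=B\cap(E\wedge V+\Lambda^2H).$$
If $H=E$, then $b_0\omega$ has no real eigenvalue and we are done. So assume $H\ne E$.

Suppose that a pair $(\tau_E,\tau_H)$ satisfies $\tr(b_E\tau_E)+\tau_H(b_H)=0$ for all $b\in B'$. Then it is the pair of blocks of some $\tau\in\Z$ with $\tau(E,H)=0$. Indeed, any form with these blocks lies in $\Ann B'=\Z+\Ann(E\wedge V+\Lambda^2H)$, and forms in the last summand have zero blocks.

\smallskip\noindent\emph{Step 2: a function on $B'$.}
Fix Euclidean metrics on $E$ and $H/E$. Any $c\in\Lambda^2(H/E)$ can be written as $\sum c_j\,e_j\wedge f_j$ in an orthonormal basis, with $c_j\ge0$. Put
$$\nu(c)=\sum c_j=\tfrac12\tr\sqrt{c^Tc}.$$
Near a non-degenerate $c$ the function $\nu$ is smooth, and its differential at $c$ is $\varphi_c=\sum e^j\wedge f^j$.

Fix $t>0$ with $t|\omega_H(v,w)|\le\frac12|v||w|$ for all $v,w$. Then $c^{-1}$ and $\varphi_c\pm t\omega_H$ tame the orthogonal complex structure $e_j\mapsto f_j$. Consequently
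\begin{equation}\label{posblock}
\text{every real eigenvalue of $c\,(\varphi_c\pm t\omega_H)$ is positive.}
\end{equation}

Let $\Delta$ be an open disc about $\lambda_0$ whose closure lies in the upper half plane. Choose $y_0,C>0$ such that $y\ge y_0$ and $|a|\le Cy$ for $a+iy\in\Delta$. Then choose $\varepsilon>0$ such that
\begin{equation}\label{eps}
-2s^2+2C\varepsilon s+\varepsilon^2<0\qquad\text{for all }s\ge ty_0 .
\end{equation}
Let $\beta:\Delta\to[0,\infty)$ be smooth and tend to $\infty$ at the boundary.

For $b\in B'$ put $M=b_E\omega_E\in\End(E)$ and $|M|^2=\tr MM^T$. On the set of $b\in B'$ for which $M$ has an eigenvalue $\lambda(M)\in\Delta$, define
$$\Phi(b)=\nu(b_H)+\beta(\lambda(M))+\varepsilon\log|M| .$$
This set is open and contains $b_0$. The function $\Phi$ depends only on $(b_E,b_H)$. In these variables its sublevel sets are compact, because $|M|\ge y_0$. So $\Phi$ attains a minimum at some $b$. By Lemma \ref{blocks} and \eqref{minimal}, $b_H$ is non-degenerate. Hence $\Phi$ is smooth at $b$, and its differential vanishes on $B'$.

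\smallskip\noindent\emph{Step 3: the critical point.}
The function $\beta(\lambda(M))$ depends smoothly on $\tr M$ and $\tr M^2$ alone. So its differential is $X\mapsto\tr(XP)$, with $P$ a real polynomial in $M$. By Step 1 there is $\tau\in\Z$ with $\tau(E,H)=0$ and
$$\tau_H=\varphi_{b_H},\qquad \tau_E=\omega_E\bigl(P+\varepsilon M^T/|M|^2\bigr).$$

Consider $b(\tau\pm t\omega)$. Its $H$-block has no eigenvalue in $(-\infty,0]$, by \eqref{posblock}. Its $E$-block is
$$T_\pm=MP\pm tM+\varepsilon N,\qquad N=MM^T/|M|^2 .$$
Write $\lambda(M)=a+iy$ and $M=a+yI$ with $I^2=-\id$. Then $MP\pm tM=r_\pm+s_\pm I$ with $s_+-s_-=2ty$. Choose the sign so that $s=s_\pm$ satisfies $|s|\ge ty_0$.

We have $\tr N^2\le1$. From $IM=(aM-a^2-y^2)/y$ and $|M|^2\ge2\det M=2(a^2+y^2)$ we also get
$$|\tr(IN)|=\frac{|a|}{y}\Bigl(1-\frac{2(a^2+y^2)}{|M|^2}\Bigr)\le C .$$
So the trace-free part $T_0$ of $T_\pm$ satisfies
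$$\tr T_0^2\le-2s^2+2C\varepsilon|s|+\varepsilon^2<0,$$
by \eqref{eps}. Thus the $2\times 2$ matrix $T_\pm$ has no real eigenvalue. By Lemma \ref{blocks}, $b(\tau\pm t\omega)$ has no eigenvalue in $(-\infty,0]$, as required.
\end{proof}

\section{Spaces of operators with real spectrum}\label{spectrum}
Let $\omega$ be a symplectic form on $V$, and let $\perp$ denote $\omega$-orthogonality. The maps $b\mapsto b\omega$ and $\tau\mapsto\omega^{-1}\tau$ identify $\Lambda^2V$ and $\Lambda^2V^*$ with the space of $\omega$-self-adjoint operators. For self-adjoint $A$ and $\sigma=(e\wedge f)\omega$ we have
\begin{equation}\label{simple}
\tr(A\sigma)=2\omega(Ae,f),\qquad A\sigma A=(Ae\wedge Af)\omega .
\end{equation}

We use two standard facts. The first is Jacobson's theorem \cite[Ch.~II, \S2]{J}: a set of nilpotent operators closed under $(X,Y)\mapsto XY+YX$ has a non-zero common kernel. The second is that a linear space of maps of rank $\le1$ has either a common kernel hyperplane or all its images in one line. The dimension count in Step 3 below is a variant of the usual bound for spaces of real triangularizable matrices; see \cite{dSP}.

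\subsection{Irreducible spaces}
\begin{lemma}\label{irreducible}
Let $L$ be a real vector space with $\dim L\geq 2$, and let $\M$ be either
\begin{enumerate}
\item[(I)] $\End(L)$, or
\item[(II)] the space of self-adjoint operators of a symplectic form $\omega$ on $L$.
\end{enumerate}
Let $\A\subset\M$ be a subspace with no invariant subspaces other than $0$ and $L$. Let $\K\subset\M$ be its orthogonal for the trace form. Assume that $AT$ has real spectrum for all $A\in\A$ and $T\in\K+\R\id$.

In case {\rm(I)}, $\dim L=2$ and $\K=\R\id+\R I$ with $I^2=-\id$. In case {\rm(II)}, $\dim L=4$, $\dim\K=3$, and the non-zero elements of $\K$ are invertible.
\end{lemma}
\begin{proof}
Put $\rho=1$ in case (I) and $\rho=2$ in case (II). Call $\sigma\in\M$ \emph{simple} if it has rank $\rho$. In that case $\sigma X\sigma=\rho^{-1}\tr(\sigma X)\sigma$ for all $X\in\M$.

The function $\tr(ATAT)$ is non-negative on $\A\times(\K+\R\id)$ and quadratic in each variable. The Cauchy--Schwarz inequality in each variable gives
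\begin{equation}\label{CS}
\tr(ATAT)=0\ \Longrightarrow\ ATA\in\A,\quad\tr(ATA)=0,\quad TAT\in\K .
\end{equation}

\noindent\emph{Step 1: $\A$ contains no trace-free simple element.}
Let $\sigma$ be one. For $T\in\K+\R\id$ we have $\sigma T\sigma=0$, so $T\sigma T\in\K$ by \eqref{CS}. Thus $\sigma\in\K$, and $T\sigma+\sigma T\in\K$ for all $T\in\K$.

Let $A\in\A$. The identity $\tr((A\sigma+\sigma A)T)=\tr(A(\sigma T+T\sigma))$ shows that $A\sigma+\sigma A\in\A$. This operator is trace-free because $\sigma\in\K$. Also $\sigma A\sigma=0$, so $A\sigma A$ is a trace-free element of $\A$ by \eqref{CS}. Therefore, whenever $G=A+s\id$ is invertible, $G\sigma G$ is again a trace-free simple element of $\A$.

Let $\mathcal N\subset\A\cap\K$ be the span of all such elements. Each $X\in\mathcal N$ has real spectrum and satisfies $\tr X^2=0$, so it is nilpotent. We have $G\mathcal NG=\mathcal N$, and the coefficient of $s$ gives $AX+XA\in\mathcal N$. By Jacobson's theorem the common kernel of $\mathcal N$ is non-zero. It is invariant under every $G$, since $XG=G^{-1}(GXG)$. Hence it equals $L$, and $\mathcal N=0$.

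\smallskip\noindent\emph{Step 2: $\K$ contains no simple element.}
If $\sigma\in\K$ is simple, then $\sigma A\sigma=0$ for all $A\in\A$. By \eqref{CS} and Step 1, $A\sigma A=0$ for all $A\in\A$.

In case (I) write $\sigma=e\otimes\xi$. For each $A$ we have $Ae=0$ or $\xi A=0$. A vector space is not the union of two proper subspaces, so $\A e=0$ or $\xi\A=0$. Both contradict irreducibility.

In case (II), every $A\in\A$ has rank $\le1$ on the image of $\sigma$. So some $e\neq 0$ has $\dim\A e\le1$. By irreducibility, $\A e=\R g$ with $g\ne0$. By \eqref{simple}, $(e\wedge g)\omega\in\K$, and therefore $Ae\wedge Ag=0$ for all $A$. Hence $Ag\in\R g$ whenever $Ae\ne0$, and then for all $A$ by continuity. This contradicts irreducibility.

It follows that for all $e\ne0$ and $\xi\neq0$,
\begin{equation}\label{transitive}
\A e=L,\ \ \xi\A=L^*\ \text{ in case (I)},\qquad \A e=e^\perp\ \text{ in case (II)}.
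\end{equation}

\noindent\emph{Step 3: elements of least rank in $\K$.}
In case (II) irreducibility forces $\dim L\ge4$. So in both cases $\M$ contains operators with non-real spectrum, and $\K\ne0$. Choose a non-zero $T_0\in\K$ of least rank $\rho r$; then $r\ge2$. Let $W$ be its image, and put $\M_0=T_0\M T_0$ and $\K_0=\K\cap\M_0$.

The non-zero elements of $\K_0$ all have the same kernel as $T_0$. So evaluation at a vector $x\notin\ker T_0$ embeds $\K_0$ in $W$ in case (I), and in $W\cap x^\perp$ in case (II). Hence
$$\dim\K_0\le r\ \text{ in case (I)},\qquad\dim\K_0\le2r-1\ \text{ in case (II)}.$$

For $X\in\M$ put $\widehat X=T_0X|_W$. This vanishes exactly when $X$ is orthogonal to $\M_0$, so $\widehat\M$ is the dual of $\M_0$. In this duality $\widehat\A$ is the annihilator of $\K_0$.

In case (I), $\widehat\M=\End(W)$. In case (II), $\widehat\M$ consists of the self-adjoint operators for the symplectic form on $W$ inverse to the $2$-vector $T_0\omega^{-1}$. The trace form on $\widehat\M$ has negative index $r(r-1)/2$ in case (I) and $r(r-1)$ in case (II).

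The elements of $\widehat\A$ are trace-free and have real spectrum. So the trace form is positive semi-definite on $\widehat\A\oplus\R\id$. This gives
$$\dim\K_0\ge \tfrac12r(r-1)+1\ \text{ in case (I)},\qquad\dim\K_0\ge r(r-1)+1\ \text{ in case (II)}.$$
Comparing the bounds, we find $r=2$ and $\dim\K_0=\rho+1$.

On $\M_0$, the determinant in case (I) and the Pfaffian in case (II) are quadratic forms of signature $(\rho+1,\rho+1)$. The subspace $\K_0$ contains no non-zero null vector, so it is a maximal definite subspace. Its annihilator $\widehat\A$ is then definite of the opposite sign. In particular $\dim\widehat\A=\rho+1$, and the non-zero elements of $\widehat\A$ are invertible.

\smallskip\noindent\emph{Step 4: $W=L$.}
The subspace $\A_0=\{A\in\A:\widehat A=0\}$ has codimension $\rho+1$ in $\A$. Take $A\in\A_0$, $S\in\K_0$ and $T\in\K+\R\id$. Since $SA|_W=0$, for $t\ne0$ we have
\begin{align*}
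\det\bigl(t-A(\epsilon T+\epsilon^{-1}S)\bigr)
&=\det(t-\epsilon AT)\,\det\bigl(1-\epsilon^{-1}S(t-\epsilon AT)^{-1}A|_W\bigr)\\
&\longrightarrow t^{\dim L}\det\bigl(1-t^{-2}SATA|_W\bigr)\qquad(\epsilon\to0).
\end{align*}
The polynomials on the left are monic with real roots, so their limit has real roots too. Thus the eigenvalues of $SATA$ are non-negative. The same holds for $-S$, so $SATA$ is nilpotent.

It follows that $\widehat{ATA}$ annihilates $\K_0$, and so lies in $\widehat\A$. It is also nilpotent (take $S=T_0$), so it vanishes. This says that $\tr(A\sigma AT)=0$ for all $\sigma\in\M_0$ and $T\in\K+\R\id$. Hence $A\sigma A$ is a trace-free element of $\A$. By Step 1, $A\sigma A=0$ for every simple $\sigma\in\M_0$ and every $A\in\A_0$.

In case (I), fix such a $\sigma=e\otimes\xi$. Then $\A_0e=0$ or $\xi\A_0=0$, and \eqref{transitive} gives $\dim L\le2$. In case (II), every $A\in\A_0$ has rank $\le1$ on $W$. So $\dim\A_0e\le1$ for some $e\neq0$, and \eqref{transitive} gives $\dim L-1\le4$. In both cases $W=L$ and $\K=\K_0$. This proves the assertion in case (II).

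\smallskip\noindent\emph{Step 5: end of case {\rm(I)}.}
The plane $\A$ is definite for the determinant. It contains a non-zero trace-free element, which has real spectrum. So $\A$ is negative and $\K$ is positive.

If $\id\notin\K$, then $\K+\R\id$ contains some $T$ with $\det T<0$. Choose a non-zero $A\in\A$ with $\tr(AT)=0$. Then $\det(AT)>0$, so $AT$ has non-real spectrum, which is impossible. Hence $\id\in\K$. Take for $I$ a trace-free element of $\K$ of determinant $1$.
\end{proof}

\subsection{Simple forms in $\Z$}
\begin{prop}\label{structure}
Let $(V,\omega)$ be a symplectic vector space, $B\subset\Lambda^2V$ a subspace, and $\Z=\Ann B$. Assume that $b\tau$ has real spectrum for all $b\in B$ and $\tau\in\Z+\R\omega$. Then one of the following holds.
\begin{enumerate}
\item[(a)] There is $v\ne0$ with $(\omega v)\wedge\Ann(v)\subset\Z$.
\item[(b)] There are an isotropic plane $L$ and complex $1$-forms $\phi,\psi$ such that $\re\phi,\im\phi$ span $\omega L$, the form $\psi$ maps $L$ isomorphically onto $\C$, and
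$$(\omega L)\wedge\Ann L\subset\Z,\qquad\psi\wedge\phi\in\Z\otimes\C,\qquad\omega-\re(\psi\wedge\phi)\in\Lambda^2\Ann L .$$
\item[(c)] $\dim V=4$, and $\Z$ is a $3$-dimensional subspace which is definite for the wedge product.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\A=B\omega$ and $\K=\omega^{-1}\Z$. These are each other's trace orthogonals among the self-adjoint operators. If $L$ is $\A$-invariant, so is $L^\perp$. In that case \eqref{simple} gives $(L\wedge L^\perp)\omega\subset\K$, that is, $(\omega L)\wedge\Ann L\subset\Z$. A minimal invariant subspace $L$ is isotropic or symplectic, because $L\cap L^\perp$ is invariant.

Suppose that some minimal $L$ is isotropic. If $\dim L=1$, we have (a). Otherwise, note that every endomorphism of $L$ is the restriction of some $T\in(L\wedge V)\omega$, and that $\tr(AT)=2\tr(AT|_L)$ for such $T$ and for $A\in\A$. So every element of the trace orthogonal of $\A|_L$ extends to an element of $\K$ preserving $L$. Hence Lemma \ref{irreducible}(I) applies to $\A|_L$. It shows that $L$ is a plane with a complex structure, and that this orthogonal consists of the complex scalars.

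Extend a complex coordinate on $L$ to a form $\psi$ on $V$. Define $\phi$ by $\omega x=\re(\psi(x)\phi)$ for $x\in L$. For $c\in\C$, the operator $\omega^{-1}\re(c\,\psi\wedge\phi)$ lies in $(L\wedge V)\omega$ and acts on $L$ as $c$. It therefore belongs to $\K$, and (b) follows.

Now suppose that every minimal invariant subspace is symplectic, and let $L_1$ be one. If $L_1=V$, Lemma \ref{irreducible}(II) gives (c). If not, take a minimal $L_2\subset L_1^\perp$. There is no invariant line, so some $A\in\A$ is non-zero on both $L_1$ and $L_2$. Choose $e_j,f_j\in L_j$ with $\omega(Ae_j,f_j)=1$, and put $p=e_1\wedge e_2-f_1\wedge f_2$. Then $p\omega\in\K$, while $(\omega A)(p)=0$ and $\Pf_{\omega A}(p)=1$. By \eqref{pf}, $p\omega A$ has non-real spectrum, a contradiction.
\end{proof}

\section{Lie algebras of dimension at least six}\label{classification}
By Theorem \ref{A}, to prove Theorem \ref{B} we must list the symplectic Lie algebras with real spectrum. In Subsections \ref{lemmas}--\ref{casea}, $\g$ is such an algebra, of dimension $2n\ge6$, and $\omega$ is a symplectic form on it. Alternative (a) or (b) of Proposition \ref{structure} then holds. In each case we show that $\g$ is on the list.

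\subsection{Two lemmas}\label{lemmas}
\begin{lemma}\label{divide}
Let $F\subset\g^*$ be a subspace with $\dim F\ge4$, and let $0\neq\alpha\in F$ satisfy $\alpha\wedge F\subset\Z$. Then $d\alpha=\lambda\wedge\alpha$ for some $1$-form $\lambda$. For any such $\lambda$ we have $\alpha\wedge(d\theta+\lambda\wedge\theta)=0$ for all $\theta\in F$.
\end{lemma}
\begin{proof}
From $d\alpha\wedge\theta=\alpha\wedge d\theta$ we get $\alpha\wedge d\alpha\wedge\theta=0$ for all $\theta\in F$. A non-zero $3$-form has at most three independent linear factors, so $\alpha\wedge d\alpha=0$. Substituting $d\alpha=\lambda\wedge\alpha$ gives the last assertion.
\end{proof}

\begin{lemma}\label{small}
Assume that $\dim[\g,\g]\le1$, or that $\dim[\g,\g]\le2$ and $d\g^*\subset\Lambda^2U$ for a space $U$ of closed $1$-forms with $\dim U\le3$. Then $\g$ is abelian, $(0,12)\times\R^k$ or $(0,0,12)\times\R^k$.
\end{lemma}
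\begin{proof}
Two independent elements of $\Lambda^2U$ have a common factor, and would give a quotient $\mathfrak n$. So $\dim[\g,\g]\le1$ by Lemma \ref{forbidden}.

If $\g$ is not abelian, write $\g^*=C\oplus\R\zeta$, where $C$ is the space of closed $1$-forms. Write $d\zeta=\alpha\wedge\zeta+\sigma$ with $\alpha\in C$ and $\sigma\in\Lambda^2C$. If $\alpha\ne0$, then $d^2\zeta=0$ gives $\sigma=\alpha\wedge\beta$ with $\beta\in C$, and we obtain $(0,12)\times\R^k$. If $\alpha=0$, write $\omega\equiv\gamma\wedge\zeta$ modulo $\Lambda^2C$. Then $\gamma\ne0$ and $\gamma\wedge\sigma=0$. So $\sigma$ is simple, and we obtain $(0,0,12)\times\R^k$.
\end{proof}

\subsection{Alternative (b)}
Put $E=\omega L$ and $F=\Ann L\supset E$. Lemma \ref{divide} gives $d\alpha=\lambda_\alpha\wedge\alpha$ for each non-zero $\alpha\in E$. It also gives $\lambda_\alpha+\lambda_{\alpha'}\in E$ whenever $\alpha,\alpha'\in E$ are independent. Taking three pairwise independent elements of $E$, we see that $\lambda_\alpha\in E$.

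So $E$ has a basis with $d\alpha_1=0$ and $d\alpha_2=\epsilon\,\alpha_1\wedge\alpha_2$, where $\epsilon\in\{0,1\}$. Applying Lemma \ref{divide} to $\alpha_1$ and $\alpha_2$, we find $\ell\in F^*$ with
$$d\theta=-\epsilon\,\alpha_1\wedge\theta+\ell(\theta)\,\alpha_1\wedge\alpha_2\qquad(\theta\in F).$$

The form $\omega'=\omega-\re(\psi\wedge\phi)\in\Lambda^2F$ is closed. Its class in $\Lambda^2(F/E)$ is non-degenerate, being the form induced by $\omega$ on $L^\perp/L\ne0$. We have
$$0=d\omega'=-2\epsilon\,\alpha_1\wedge\omega'+\alpha_1\wedge\alpha_2\wedge\iota_\ell\omega' .$$
Wedging with $\alpha_2$ gives $\epsilon=0$. Then $\ell(E)=0$ and $\iota_\ell\omega'\in E$, so $\ell=0$. Thus $F$ consists of closed forms.

Since $\psi\wedge\phi$ is closed, we can write $d\psi=\phi\wedge\beta$, where $\beta=\beta_0+p\psi+q\bar\psi$ and $\beta_0\in F\otimes\C$. The equation $d^2\psi=0$ reads $q\,\phi\wedge\bar\phi\wedge\bar\beta=0$, which forces $q=0$. There are three possibilities.
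\begin{itemize}
\item If $p\ne0$, then $d\beta=p\,\phi\wedge\beta$, and $\g\cong(0,0,13-24,14+23)\times\R^k$.
\item If $p=0$ and $\phi,\bar\phi,\beta,\bar\beta$ are independent, then $\g\cong(0,0,0,0,13-24,14+23)\times\R^k$.
\item Otherwise Lemma \ref{small} applies.
\end{itemize}

\subsection{Alternative (a)}\label{casea}
Let $u$ be the vector given by (a), and choose $x$ with $\omega(x,u)=1$. Put $\m=\Span\{x,u\}^\perp$. Let $\alpha,\zeta$ be the forms dual to $x,u$ that vanish on $\m$. Then $\omega=\alpha\wedge\zeta+\omega_0$, where $\omega_0\in\Lambda^2\m^*$ is non-degenerate, and $\alpha\wedge\m^*\subset\Z$. Linear maps on $1$-forms are extended to $2$-forms as derivations.

\smallskip\noindent\emph{The structure equations.}
Apply Lemma \ref{divide} with $F=\R\alpha\oplus\m^*$. It gives
$$0=\alpha\wedge d\omega=-2\alpha\wedge\lambda\wedge\omega_0 .$$
As $\omega_0$ has rank $\ge4$, we get $\lambda\in\R\alpha$. So $d\alpha=0$, and $d\theta=\alpha\wedge(N\theta+\mu(\theta)\zeta)$ for $\theta\in\m^*$, with $N\in\End(\m^*)$ and $\mu\in\m$.

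The equation $d^2\theta=0$ gives $\mu(\theta)\,\alpha\wedge d\zeta=0$. If $\mu\ne0$, then $\alpha\wedge d\zeta=0$ and hence $d\omega_0=0$. The terms of $d\omega_0$ containing $\zeta$ then give $\iota_\mu\omega_0=0$, which is absurd. So $\mu=0$.

The equations $d\omega=0$ and $d^2\zeta=0$ now yield $c\in\R$ and $\beta\in\m^*$ with
\begin{equation}\label{double}
\begin{gathered}
d\alpha=0,\qquad d\theta=\alpha\wedge N\theta\quad(\theta\in\m^*),\qquad d\zeta=\Omega+\alpha\wedge(c\zeta+\beta),\\
\Omega=N\omega_0,\qquad N\Omega=c\,\Omega .
\end{gathered}
\end{equation}
In other words, $\g$ is a symplectic double extension of an abelian algebra, in the sense of \cite{MR,DM}.

Rescaling $\alpha$ and $\zeta$ inversely rescales $N$ and $c$. Replacing $\zeta$ by $\zeta+\theta$ changes $\beta$ by $(N-c)\theta$. If $N=0$, Lemma \ref{small} applies, so we assume $N\ne0$. Let $D\in\End(\m)$ be the transpose of $N$.

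\smallskip\noindent\emph{The induced problem on $\m$.}
Let $\Z_\m$ be the kernel of $N$ on $\Lambda^2\m^*$. Its annihilator $B_\m=D(\Lambda^2\m)$ is the space of boundaries of $\g/\R u$. So each $\bar b\in B_\m$ lifts to some $b\in B\cap(\bar b+u\wedge\g)$.

For $\tau\in\Z_\m$ and $s\in\R$, the form $\tau+s\omega$ is closed. Lemma \ref{blocks}, with $E=\R u$ and $H=\ker\alpha$, shows that $\bar b(\tau+s\omega_0)$ has real spectrum. Thus Proposition \ref{structure} applies to $(\m,\omega_0)$ and $B_\m$.

Alternative (c) cannot occur on $\m$. Indeed, $\Z_\m$ would be the space of self-dual forms for some metric and orientation. An endomorphism annihilating all of these is skew and corresponds to an anti-self-dual form, which it also annihilates. This would give $\dim\Z_\m\ge4$.

Alternative (b) cannot occur on $\m$ either. There $N$ annihilates $\phi\wedge\bar\phi$ and $\psi\wedge\phi$. So $N\phi=\kappa\phi$ with $\kappa\in i\R$, and $N\psi=-\kappa\psi+\kappa'\phi$. If $\kappa\ne0$, then $\alpha$ and the real and imaginary parts of $\phi,\psi$ define a quotient $\mathfrak r$. If $\kappa=0\ne\kappa'$, they define a quotient $\mathfrak n$. Both are excluded by Lemma \ref{forbidden}. If $\kappa=\kappa'=0$, the inclusion $(\omega_0L)\wedge\Ann L\subset\Z_\m$ shows that $N$ also vanishes on $\Ann L$, so $N=0$.

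Hence (a) holds on $\m$. There is $v\ne0$ such that, with $\theta_1=\omega_0v$ and $F_1=\Ann(v)\subset\m^*$, we have $N(\theta_1\wedge F_1)=0$. Every plane in $F_1$ containing $\theta_1$ is then $N$-invariant, and $N$ has trace zero on it. As $\dim F_1\ge3$, there are $a\in\R$ and $\ell\in F_1^*$ with
$$N\theta_1=-a\theta_1,\qquad N\theta=a\theta+\ell(\theta)\theta_1\quad(\theta\in F_1).$$
Write $\omega_0=\theta_1\wedge\eta+\omega_1$, where $\eta\notin F_1$ and $\omega_1\in\Lambda^2F_1$ is non-degenerate modulo $\theta_1$.

\smallskip\noindent\emph{Case 1: $a\ne0$.}
Rescale so that $a=1$. The subspaces $E=\R v$ and $H=\ker\theta_1$ of $\m$ are $D$-invariant, and $D$ is the identity on $H/E$. So every element of $\Lambda^2(H/E)$ is the $H$-block of an element of $B_\m\cap\Lambda^2H$. By Lemma \ref{blocks}, every self-adjoint operator on $H/E$ has real spectrum. This forces $\dim H/E=2$, that is, $n=3$.

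After adjusting $\eta$, we have $\omega_1=\theta_2\wedge\theta_3$ with $N\theta_2=\theta_2$ and $N\theta_3=\theta_3$. Then
$$\Omega=\theta_1\wedge(N-1)\eta+2\,\theta_2\wedge\theta_3 .$$
The equation $N\Omega=c\Omega$ gives $c=2$ and $(N-1)(N-3)\eta\in\R\theta_1$. So $N$ is diagonalizable, with eigenvalues $-1,1,1,e$ and $e\in\{1,3\}$. Since $N-2$ is invertible, we can arrange $\beta=0$.

If $e=1$, then $\Omega=2\,\theta_2\wedge\theta_3$ and $\g\cong\mathfrak s_1$. If $e=3$, then $\Omega=\theta_1\wedge\theta_4+2\,\theta_2\wedge\theta_3$, where $\theta_4\ne0$ and $N\theta_4=3\theta_4$. In that case $\g\cong\mathfrak s_2$.

\smallskip\noindent\emph{Case 2: $a=0$ and $N$ has rank at least $2$.}
We show that this does not happen. Here the rank is exactly $2$, $\ell\ne0$, and $\theta_2=N\eta\notin\R\theta_1$. The form $\gamma=\iota_\ell\omega_1\in F_1$ satisfies $N\gamma=0$ and $\gamma\notin\R\theta_1$. By \eqref{double},
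$$\Omega=\theta_1\wedge(\theta_2+\gamma),\qquad N\theta_2\equiv c(\theta_2+\gamma)\pmod{\theta_1}.$$

Suppose that $\theta_2\notin F_1$. Then $\theta_2\equiv e\eta$ modulo $F_1$ for some $e\ne0$, so $N\theta_2\equiv e\theta_2$ modulo $\theta_1$. This gives $c=e$ and then $\gamma\in\R\theta_1$, a contradiction.

So $\theta_2\in F_1$ and $N\theta_2=k\theta_1$ for some $k\in\R$. If $k=0$, then $N$ has rank $2$ and $N^2=0$, which gives a quotient $\mathfrak n$. Hence $k\ne0$. It follows that $\Omega\ne0$ and $N\Omega=0$, so $c=0$.

We have $\m^*=\ker N\oplus\R\eta\oplus\R\theta_2$, and
$$N(\theta_2\wedge\theta)=k\,\theta_1\wedge\theta\quad(\theta\in\ker N\oplus\R\eta),\qquad N(\theta_1\wedge\eta)=\theta_1\wedge\theta_2 .$$
So $\theta_1\wedge\beta=N\sigma$ for some $\sigma\in\Lambda^2\m^*$. Since $d(\theta_1\wedge\zeta)=\alpha\wedge\theta_1\wedge\beta$, the forms
$$\tau_t=\theta_1\wedge\zeta-\sigma+t\,\alpha\wedge\eta\qquad(t\in\R)$$
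are closed.

Choose $y\in\m$ with $\theta_1(y)=1$. Then $\Omega(y,Dy)=k$, $\eta(D^2y)=k$ and $\theta_1(D^2y)=0$. Up to sign, the boundary \eqref{boundary} with $w=Dy$ is
$$b=y\wedge D^2y+u\wedge x',\qquad x'\in kx+\m .$$
We have $\tau_t(y,u)=1$ and $\tau_t(D^2y,u)=0$, and therefore $\Pf_{\tau_t}(b)=\Pf_{\tau_0}(b)+k^2t$. For large $t$ this contradicts \eqref{pf}.

\smallskip\noindent\emph{Case 3: $N$ has rank $1$.}
Write $N\xi=\xi(e)\theta$, with $e\in\m$ and $\theta\in\m^*$. Then $\Omega=\theta\wedge\gamma$, where $\gamma=\omega_0e$ is a non-zero element of $\ker N$. Moreover $N\Omega=\theta(e)\Omega$. The forms in $\ker N$ are closed.

If $\theta(e)\ne0$, then $\Omega\ne0$, and we rescale so that $c=\theta(e)=1$. We can arrange $\beta=t\theta$. Then
$$d\theta=\alpha\wedge\theta,\qquad d\zeta=\alpha\wedge\zeta+(t\alpha-\gamma)\wedge\theta,$$
so $\g\cong(0,0,13,14+23)\times\R^k$.

If $\theta(e)=0$, then $d\theta=0$ and $c\,\Omega=0$. Choose $\chi\in\m^*$ with $d\chi=\alpha\wedge\theta$. There are three possibilities.
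\begin{itemize}
\item $c\ne0$. Then $\Omega=0$ and we can arrange $\beta=0$. This gives $(0,0,12,14)\times\R^k$.
\item $c=0$ and $N\beta\ne0$. Then $d\beta$ is a non-zero multiple of $\alpha\wedge\theta$, and $d\zeta=\alpha\wedge\beta+\theta\wedge\gamma$. This gives $(0,0,12,13)\times\R^k$ if $\theta\wedge\gamma=0$, and $(0,0,0,12,14+23)\times\R^k$ otherwise.
\item $c=0$ and $N\beta=0$. Then $\alpha,\theta,\gamma,\beta$ are closed. If they are independent, we get $(0,0,0,0,12,14+23)\times\R^k$. If not, Lemma \ref{small} applies.
\end{itemize}
This proves the ``only if'' part of Theorem \ref{B}.

\subsection{Examples}
It remains to check that the listed algebras are symplectic and have real spectrum. In the tables below, an odd dimensional $\g_0$ is first multiplied by $\R$. The symplectic form shown is then extended by a standard form on the remaining abelian factor.

\smallskip
{\bf 1)} \emph{The algebras with $\dim[\g,\g]\le1$.} The algebras $(0,12)$ and $(0,0,12)\times\R$ carry the symplectic forms $e^{12}$ and $e^{13}+e^{24}$. By \eqref{boundary}, every $b\in B$ is simple or zero. So $b\tau$ is nilpotent for every $\tau\in\Z$.

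\smallskip
For the other algebras in (i) and (ii), let $C$ be the space of closed $1$-forms on $\g$. Let $z_1,z_2$ be the last two basis vectors of $\g_0$, with dual forms $\zeta_1,\zeta_2$. These vectors span $[\g,\g]$, so every boundary has the form $b=z_1\wedge x_1+z_2\wedge x_2$.

We shall see that $\tau(z_1,z_2)=0$ for all $\tau\in\Z$. Given this, $\Pf_\tau(b)$ is the determinant of the trace-free matrix $m_{ij}=\tau(z_i,x_j)$. By \eqref{pf}, it suffices to show that $\det m\le0$.

\smallskip
{\bf 2)} \emph{The triangular cases.}
$$
\begin{array}{lll}
\g_0&\text{symplectic form}&P\\[2pt]
(0,0,12,13)&e^{14}+e^{23}&\R e^1\\
(0,0,0,12,14+23)&e^{15}-e^{34}+e^{26}&\R e^1\\
(0,0,0,0,12,14+23)&e^{16}-e^{35}+e^{24}&\Span\{e^1,e^2\}\\
(0,0,12,14)&e^{14}+e^{23}&\R e^1\\
(0,0,13,14+23)&e^{14}+e^{23}&\R e^1
\end{array}
$$
In each row $P\subset C$ and $P\wedge\zeta_1\subset\Z$, so $P$ vanishes on $x_1$. Write $\tau\in\Z$ as $\xi\wedge\zeta_2+\tau_0$, where $\xi$ and $\tau_0$ do not involve $\zeta_2$. We claim that $\xi\in P$.

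In the first three rows, the terms of $d\tau$ containing $\zeta_2$ give $\xi\in C$. Then $\xi\wedge d\zeta_2=d\tau_0\in e^{12}\wedge C$. In the first two rows, the terms containing $\zeta_1$ give $\xi\wedge e^1=0$. In the third, wedging with $e^1$ and with $e^2$ gives $\xi\wedge e^{123}=\xi\wedge e^{124}=0$. In the last two rows, the terms containing $\zeta_2$ give $d\xi=\xi\wedge e^1$, which forces $\xi\in\R e^1$.

This proves the claim. Hence $\tau(z_1,z_2)=0$ and $m_{21}=0$, so $\det m=-m_{11}^2\le0$.

\smallskip
{\bf 3)} \emph{The complex cases.} Put $\psi=\zeta_1+i\zeta_2$. With closed complex forms $\phi$ and $\beta$, the two remaining algebras are as follows.
$$
\begin{array}{lll}
\text{equation}&\text{symplectic form}&P\\[2pt]
d\psi=\phi\wedge\psi&\re(\phi\wedge\psi)&\C\phi\\
d\psi=\phi\wedge\beta&\re(\phi\wedge\psi)+i\beta\wedge\bar\beta&\C\phi+\C\beta
\end{array}
$$
Write a $2$-form as $\tau=is\,\psi\wedge\bar\psi+\re(\xi\wedge\psi)+\tau_0$, with $s\in\R$, $\xi\in C\otimes\C$ and $\tau_0\in\Lambda^2C$. Separating the terms of $d\tau$ according to their dependence on $\psi$ and $\bar\psi$, we see that $\tau$ is closed exactly when $s=0$ and $\re(\xi\wedge d\psi)=0$. The last condition means $\xi\in P$.

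In particular $\tau(z_1,z_2)=0$. Since $b$ annihilates $P\wedge\psi$, we have $\xi(x_2)=i\xi(x_1)$ for $\xi\in P$. Therefore $\det m=-|\xi(x_1)|^2\le0$.

\smallskip
{\bf 4)} \emph{The algebras $\mathfrak s_1$ and $\mathfrak s_2$.} They carry the symplectic forms $de^6+e^{25}$ and $de^6$ respectively. The Lie derivative along $e_1$ acts diagonally on $e^1,\dots,e^6$, with weights $(0,-1,1,1,1,2)$ and $(0,-1,1,1,3,2)$ respectively. By Cartan's formula, closed forms of non-zero weight are exact.

The exact $2$-forms and the $2$-forms of weight zero all lie in the span of the $e^{ij}$ with $i+j\le7$. On the other hand, every $e^{ij}$ with $i+j\le6$ is closed. Hence
$$\Z\subset\Span\{e^{ij}:i+j\le7\},\qquad B\subset\Span\{e_i\wedge e_j:i+j\ge7\}.$$
So $b\tau$ maps $e_k$ into $\Span\{e_k,\dots,e_6\}$. It is triangular, and therefore has real spectrum.

\smallskip
This completes the proof of Theorem \ref{B}.\qed

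\section{Compact quotients of Lie groups}\label{quotients}
In dimension $4$, a tamed left-invariant almost complex structure on a compact quotient is always almost K\"ahler \cite[Theorem 4.3]{LT}. In higher dimensions the answer is as follows.

\begin{theorem}
Let $X=\Gamma\backslash G$ be a compact quotient of a simply connected Lie group by a discrete subgroup. Assume that $\dim X\ge6$ and that $X$ carries a left-invariant symplectic form. The following are equivalent.
\begin{enumerate}
\item[1)] Every left-invariant almost complex structure tamed by a symplectic form on $X$ is compatible with a symplectic form on $X$. The forms here need not be invariant.
\item[2)] The Lie algebra of $G$ appears in Theorem \ref{B}{\rm(i)}. In particular, $X$ is a nilmanifold.
\end{enumerate}
\end{theorem}
\begin{proof}
The Lie algebra $\g$ of $G$ is unimodular \cite[Lemma 6.2]{M}, so left-invariant vector fields preserve the invariant volume of $X$. Following \cite{FG}, associate with a $2$-form $\tau$ on $X$ the form $(v,w)\mapsto\int_X\tau(v,w)$ on $\g$. This operation takes closed forms to closed forms. It also preserves taming and compatibility with a left-invariant $J$.

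Thus 1) is equivalent to the tame-compatible property of $\g$. The unimodular algebras in Theorem \ref{B} are exactly those in (i).
\end{proof}

All the algebras in Theorem \ref{B}(i) have rational structure constants, so by Malcev's criterion they all occur.

\end{document}
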